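\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\dd}{\textup{d}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Riemann mapping theorem for pseudospherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface of Gauss curvature $-1$ in Euclidean $3$-space has a Lorentz conformal structure, given by its asymptotic lines. We ask which structures occur when the surface is continued up to its singular curves. We prove that every domain in the Lorentz plane with smooth non-characteristic boundary occurs, as a regular component of a pseudospherical wave front bounded by cuspidal edges. If the domain contains no null half-strip, the front can be taken weakly complete. In particular, every smooth oval is conformal to an inextendible pseudospherical surface bounded by four cuspidal edges. We also give obstructions, which show that neither hypothesis can simply be removed.
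\end{abstract}

\maketitle

\section{Introduction}

By Hilbert's theorem \cite{hilbert}, a surface of constant curvature $K=-1$ in $\real^3$ cannot be continued to a complete one. It does continue, at least locally, as a wave front, and the natural boundary of the regular surface is then the singular set of the front. The study of this boundary goes back to Amsler \cite{amsler} and Wissler \cite{wissler}. Its local theory is well developed. Popov \cite{popov} and Brander \cite{brander} constructed the surface having a given space curve as a cuspidal edge, and Brander and Tari \cite{bt} studied bifurcations of the singular set. In such a Cauchy problem, one boundary curve determines the surface. There is no control over where the next singular curve appears, or whether the curves fit together to bound a region of a given shape.

The relevant shape is conformal. The second fundamental form is a Lorentz metric for which the Gauss map is harmonic, and by Kulkarni's theorem \cite{kulkarni} there are infinitely many simply connected Lorentz surfaces. The concluding remarks of \cite{brander} raise two global problems: the role of these conformal structures, and the characterization of natural boundaries. In this article we treat the two together. Any bounded plane domain is conformal to a small piece of a pseudosphere, so the conformal type becomes interesting only when the surface extends all the way to its singular set. The question is therefore: \emph{which Lorentz surfaces are the regular components of pseudospherical fronts?}

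In analytic terms, we are given a domain $D$ and must solve
\[
\phi_{xy}=A(x)B(y)\sin\phi,\qquad 0<\phi<\pi \ \text{ in } D,\qquad \sin\phi=0 \ \text{ on } \partial D .
\]
This is a Dirichlet problem for a hyperbolic equation. Such problems are ill posed: John \cite{john} showed that, even for the wave equation on an oval, they are governed by the dynamics of a circle map. Here, however, the speeds $A$ and $B$ of the asymptotic lines are also unknown. The freedom to use asymptotic coordinates of non-constant speed is emphasized in \cite{brander}, and we will see that it is enough to solve the problem, whatever the dynamics.

\subsection{Main results}
We regard a domain as a subset of the smallest coordinate rectangle containing it, and call it \emph{non-characteristic} if its boundary in this rectangle is smooth and never tangent to a null direction. The class includes all convex domains with smooth boundary, and it also includes non-convex and unbounded ones.

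Theorem \ref{mainthm1} states that \emph{every non-characteristic domain is a regular component of a pseudospherical wave front, and all its boundary points are cuspidal edges}. If the domain contains no null half-strip, the front can be taken weakly complete, so that it comes from an entire solution of the sine-Gordon equation. Theorem \ref{mainthm2} is the resulting analogue of the Riemann mapping theorem: \emph{every smooth oval is conformal to an inextendible pseudospherical surface, bounded by four cuspidal edges, inside a weakly complete front}. For the round disc, Amsler's surface is a solution. For general ovals, and for the general Dirichlet problem, we know of no earlier result.

The proof enlarges a rectangle one side at a time. When the right side moves, $A(x)$ is chosen at each instant so that $\phi$ takes prescribed values at both ends of the vertical section of $D$. The difficulty is to keep $A$ positive and to prevent singularities inside $D$. Both follow from four monotonicity conditions, one on each side of the rectangle, which can be maintained indefinitely. They rest on the inequality $\phi_{xy}>0$, which is also the basis of Holmgren's proof of Hilbert's theorem \cite{holmgren}.

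In Section \ref{obstructions} we prove three obstructions. A domain containing a full null strip is never a regular component of a weakly complete front. Some smooth Jordan domains with concave characteristic points are not regular components of any front on a rectangle. Finally, for an oval with an inscribed null rectangle, no solution is compact.

\subsection{Concluding remarks}
All data are smooth, and the construction does not give real analytic or embedded surfaces. Shearman and Venkataramani \cite{sv} also extend pseudospherical surfaces step by step from a piece of Amsler's surface. They insert branch points in order to avoid singular curves, whereas we keep the surface smooth and steer the singular curves.

The classification is not complete. We do not decide whether a weakly complete solution always exists when the domain contains a null half-strip but no full strip; Example \ref{horn} shows that it sometimes does. Nor do we decide whether every oval without an inscribed null rectangle, degenerate ones included, has a compact solution. Domains with concave characteristic boundary points, and Lorentz surfaces that do not embed in the plane, are outside the existence theorem.

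\section{Pseudospherical wave fronts}

We recall the facts needed from \cite[Sections 2 and 3]{brander} and \cite{ms}. For Lorentz surfaces, see \cite{weinstein}.

\subsection{The angle function}
A \emph{grid box} is a product $R=X\times Y$ of open intervals, with the Lorentz structure $\dd x\,\dd y$. Its null lines are the horizontal and vertical ones. A map $N:R\to\SSS^2$ is harmonic if $N\times N_{xy}=0$, and then
\[
f_x=N\times N_x,\qquad f_y=-N\times N_y
\]
defines the associated pseudospherical frontal $f:R\to\real^3$. The speeds $A=|f_x|$ and $B=|f_y|$ depend only on $x$ and only on $y$, respectively, and $f$ is a \emph{wave front} precisely when both are positive. In that case the angle $\phi$ from $f_x$ to $f_y$ is a smooth real function, the fundamental forms are
\[
I=A^2\dd x^2+2AB\cos\phi\,\dd x\,\dd y+B^2\dd y^2,\qquad II=2AB\sin\phi\,\dd x\,\dd y,
\]
and
\begin{equation}\label{sg}
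\phi_{xy}=A(x)B(y)\sin\phi .
\end{equation}
Conversely, every smooth solution of \eqref{sg} on a grid box, with $A,B>0$, arises from a pseudospherical wave front. In the coordinates $u=\int A\,\dd x$ and $v=\int B\,\dd y$, equation \eqref{sg} is the sine-Gordon equation.

The front is \emph{weakly complete} if the metric
\[
|\dd f|^2+|\dd N|^2=2(A^2\dd x^2+B^2\dd y^2)
\]
is complete. This means that the integrals of $A$ and $B$ diverge at both ends of $X$ and $Y$, or equivalently that $(u,v)$ maps $R$ onto $\real^2$.

\subsection{Regular components}
The singular set of $f$ is $\{\sin\phi=0\}$, and we call a connected component of its complement a \emph{regular component}. Equation \eqref{sg} is preserved by $\phi\mapsto\pm\phi+2k\pi$, so on a given regular component we may assume $0<\phi<\pi$.

\begin{lemma}\label{cusplemma}
Suppose that $\dd\phi\neq0$ at a singular point. If $\phi=0$ there and the singular curve has positive slope, or if $\phi=\pi$ and it has negative slope, then the point is a cuspidal edge.
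\end{lemma}

\begin{proof}
The condition $\dd\phi\ne0$ says that the singular point is non-degenerate. By \cite{krsuy}, a non-degenerate singular point of a front is a cuspidal edge if and only if $\ker\dd f$ is transverse to the singular curve. The kernel is spanned by $B\partial_x-A\partial_y$ where $\phi=0$, and by $B\partial_x+A\partial_y$ where $\phi=\pi$.
\end{proof}

Integrating \eqref{sg} over $Q=[x_1,x_2]\times[y_1,y_2]$ gives the formula of Hazzidakis \cite{haz}:
\begin{equation}\label{haz}
\int_Q AB\sin\phi\,\dd x\,\dd y=\phi(x_2,y_2)+\phi(x_1,y_1)-\phi(x_1,y_2)-\phi(x_2,y_1).
\end{equation}

\section{Non-characteristic domains}

Let $D\subset\real^2$ be a connected open set, and let $X$ and $Y$ be its projections to the coordinate axes. Put $R(D)=X\times Y$. Unless stated otherwise, the boundary $\partial D$ and closure $\overline D$ are taken \emph{relative to $R(D)$}.

\begin{definition}
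The domain $D$ is \emph{non-characteristic} if, near each point of $\partial D$, it is the region on one side of a smooth curve whose slope is finite and non-zero.

A \emph{null half-strip} of $D$ is a subset $X'\times J$ or $J\times Y'$ of $D$, where $J$ is a non-empty open interval and $X'$, $Y'$ are neighbourhoods of an end of $X$, $Y$. It is a \emph{full null strip} if $X'=X$ or $Y'=Y$.
\end{definition}

By an \emph{oval} we mean a bounded, strictly convex domain with smooth boundary. Its four characteristic points lie on the edge of $R(D)$. Thus an oval is non-characteristic, $\partial D$ consists of four open arcs, and there are no null half-strips.

For the rest of this section $D$ is non-characteristic.

\begin{lemma}\label{intervals}
Every null line that meets $D$ does so in an interval. For every interval $J\subset Y$, the set $D\cap(X\times J)$ is connected.
\end{lemma}

\begin{proof}
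A component $\Gamma$ of $\partial D$ is a strictly monotone graph and is closed in $R(D)$. Hence it separates $R(D)$, with $D$ on one side. A null line meets $\Gamma$ at most once, and transversely. A null segment with both ends in $D$ therefore cannot meet $\Gamma$, which proves the first claim. The second follows because the projection of $D\cap(X\times J)$ onto $J$ is an open map with connected fibres.
\end{proof}

Write the vertical section of $D$ over $x$ as $(b(x),t(x))$. Call a closed rectangle $Q=[x_1,x_2]\times[y_1,y_2]\subset R(D)$ \emph{adapted} if each of its four sides meets $D$ and none of its corners lies on $\partial D$. This is an open condition.

For such a $Q$, the values of $x$ for which $\{x\}\times[y_1,y_2]$ meets $D$ form an open interval, by Lemma \ref{intervals}. We call its right endpoint $x^*$ the \emph{reach} of the right side of $Q$. The reach of each of the other sides is defined in the same way. Put
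\[
\hat b=\max(b,y_1),\qquad \hat t=\min(t,y_2).
\]
Since $\partial D$ is transverse to vertical lines, the section of $\overline D\cap(X\times[y_1,y_2])$ over a point $x$ of that interval is $[\hat b(x),\hat t(x)]$.

\begin{lemma}\label{sections}
Let $Q$ be adapted, and let $x_0<x_2$ be sufficiently close to $x_2$. There is a number $c\notin[x_0,x_2]$, possibly infinite, such that for $x\in[x_0,x^*)$:
\begin{enumerate}
\item if $x<c$, then $\hat t(x)=y_2$ and $(x,y_2)\in D$;
\item if $x\ge c$, then $\hat t(x)=t(x)$, the point $(x,t(x))$ lies on $\partial D$, and $t$ is smooth near $x$ with $t'(x)<0$.
\end{enumerate}
If $c\in[x_0,x^*)$, then $t(c)=y_2$. The analogous statements hold for $\hat b$, with a number $c'$ and with $b'>0$. If $D$ has no null half-strip, then $\hat t-\hat b\to0$ as $x\to x^*$.
\end{lemma}

\begin{proof}
The top side of $Q$ contains a point $(x',y_2)\in D$ with $x'<x_2$. Take $x_0>x'$. For each $s$, the set $\{t>s\}$ is the projection of $D\cap\{y>s\}$, so it is an open interval. Let $c$ be the right endpoint of $\{t>y_2\}$. Then (1) is immediate.

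To the right of $c$, the function $t$ is non-increasing. Indeed, if $c\le x<x''$ and $t(x'')>t(x)$, the interval $\{t>t(x)\}$ would contain $x'$ and $x''$ but not $x$. For $x\in[x_0,x^*)$ with $x\ge c$ we have $y_1<t(x)\le y_2$. Hence $(x,t(x))\in\partial D$, and near this point $\partial D$ is the graph of $t$. This gives (2), and also $t(c)=y_2$ if $c\in[x_0,x^*)$. As no corner lies on $\partial D$, we have $c\ne x_2$, and we can increase $x_0$ so that $c\notin[x_0,x_2]$. The lower curve is treated in the same way.

The intervals $(\hat b(x),\hat t(x))$ are thus nested. If they do not shrink to a point, then $[x_2,x^*)\times J\subset D$ for some open interval $J\subset(y_1,y_2)$. If $x^*=\sup X$, this gives a null half-strip. Otherwise $\{x^*\}\times J\subset\partial D$, which is impossible.
\end{proof}

\section{Prescribed singular boundaries}

\subsection{Prescribing the angle on two curves}
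We first solve \eqref{sg} with $B$ given and $A$ unknown. The data on a rectangle $[x_0,x_3]\times[y_1,y_2]$ are smooth functions $B(y)>0$ and $\phi_0(y)$, and smooth functions $p,q,G,F$ of $x$ with
\[
y_1\le p<q\le y_2,\qquad 0\le G<F\le\pi .
\]
We assume that
\begin{equation}\label{monotone}
p'\ge0\ge G',\quad p'-G'>0,\qquad\qquad F'\ge0\ge q',\quad F'-q'>0,
\end{equation}
and that, for some $m>0$,
\begin{equation}\label{initial}
\phi_0(p(x_0))=G(x_0),\quad \phi_0(q(x_0))=F(x_0),\quad \phi_0'\ge m \ \text{ on } [p(x_0),q(x_0)].
\end{equation}

\begin{lemma}\label{sweep}
There is a unique smooth pair $(A,\phi)$, with $A>0$, that solves \eqref{sg} on the whole rectangle and satisfies
\[
\phi(x_0,y)=\phi_0(y),\qquad \phi(x,p(x))=G(x),\qquad \phi(x,q(x))=F(x).
\]
Uniqueness also holds over every subinterval $[x_0,x]$. Put $w=q(x_3)-p(x_3)$. The solution has the following properties.
\begin{enumerate}
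\item $\phi_y\ge m$ for $p(x)\le y\le q(x)$.
\item $\phi_x\ge F'-mq'$ on $y=q(x)$, and $\phi_x\le G'-mp'$ on $y=p(x)$.
\item $A$ is bounded above in terms of $B$, $\phi_0$, $m$, $w$, $x_3-x_0$ and an upper bound for $|p'|+|q'|+|G'|+|F'|$.
\item $\displaystyle \int_{x_0}^{x_3}A\,\dd x\ \ge\ \frac1{\max B}\left(\frac{F(x_0)-G(x_0)}{w}-\max\phi_0'\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\psi=\phi_y$ as the unknown. Given $x$ and $\psi\in C([y_1,y_2])$, define
\begin{equation}\label{feedback}
\phi(y)=G+\int_p^y\psi,\qquad
A=\frac{\big(F'-\psi(q)q'\big)+\big(\psi(p)p'-G'\big)}{\int_p^qB\sin\phi\,\dd y},
\end{equation}
where $p,q,G,F$ and their derivatives are evaluated at $x$. Consider the ordinary differential equation
\begin{equation}\label{ode}
\psi_x=AB\sin\phi,\qquad \psi|_{x=x_0}=\phi_0',
\end{equation}
in the Banach space $C([y_1,y_2])$. On the open set where the denominator in \eqref{feedback} is positive, the right side is continuous in $(x,\psi)$ and locally Lipschitz in $\psi$. By \eqref{initial}, the initial value lies in this set. Hence there is a unique maximal solution. Along it,
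\[
\frac{\dd}{\dd x}\int_p^q\psi\,\dd y=A\int_p^qB\sin\phi\,\dd y+\psi(q)q'-\psi(p)p'=F'-G',
\]
so $\phi(x,q(x))=F(x)$.

As long as $\psi>0$ on $[p(x),q(x)]$, the function $\phi$ increases from $G$ to $F$ on this interval, so $\sin\phi\ge0$ there. Moreover $A>0$ by \eqref{monotone}. The intervals $[p(x),q(x)]$ are nested, so \eqref{ode} gives $\psi\ge m$ on them. By continuity, (1) therefore holds throughout the interval of existence.

On the middle half of $[p(x),q(x)]$ we now have $mw/4\le\phi\le\pi-mw/4$. Consequently
\[
\int_p^qB\sin\phi\,\dd y\ \ge\ \tfrac12\,w\,(\min B)\sin(mw/4)>0 .
\]
It follows that $A\le C(1+\|\psi\|_\infty)$, with $C$ depending only on the quantities listed in (3). Gronwall's inequality then bounds $\|\psi\|_\infty$. So the solution exists on all of $[x_0,x_3]$, and (3) holds.

For smoothness, write
\begin{equation}\label{integral}
\psi(x,y)=\phi_0'(y)+B(y)\int_{x_0}^xA(s)\sin\phi(s,y)\,\dd s .
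\end{equation}
As $\phi$ has one more $y$-derivative than $\psi$, induction shows that all $\partial_y^k\psi$ exist and are continuous. Suppose that all of them have $j$ continuous derivatives in $x$. Then so do $A$ and all $\partial_y^k\phi$, by \eqref{feedback}, and \eqref{integral} gives $j+1$ derivatives. Thus $A$ and $\phi$ are smooth.

Differentiating the two boundary conditions gives $\phi_x=F'-\psi q'$ on the upper curve and $\phi_x=G'-\psi p'$ on the lower one, which proves (2). For any solution of the problem, subtracting these identities and using \eqref{sg} yields \eqref{feedback} as long as the denominator is positive. Uniqueness therefore follows from uniqueness for \eqref{ode}.

Finally, \eqref{integral} gives $\psi\le\max\phi_0'+(\max B)\int A$. At $x_3$, the integral of $\psi$ over an interval of length $w$ equals $F(x_3)-G(x_3)\ge F(x_0)-G(x_0)$. This proves (4).
\end{proof}

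\subsection{Partial solutions}
Fix a non-characteristic domain $D$.

\begin{definition}
A \emph{partial solution} is a smooth solution $(A,B,\phi)$ of \eqref{sg}, with $A,B>0$, on an adapted rectangle $Q$, such that:
\begin{itemize}
\item[(P1)] $0<\phi<\pi$ on $D\cap Q$.
\item[(P2)] On $\partial D\cap Q$ we have $\dd\phi\ne0$, with $\phi=0$ where $\partial D$ has positive slope and $\phi=\pi$ where it has negative slope.
\item[(P3)] At points of $\overline D$, we have $\phi_y>0$ on the right side of $Q$, $\phi_y<0$ on the left side, $\phi_x>0$ on the top side, and $\phi_x<0$ on the bottom side.
\end{itemize}
\end{definition}

By compactness, a partial solution remains one when its rectangle is shrunk slightly. The definition is invariant under $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(y,x)$. These maps permute the four sides transitively, so the next result applies to each side.

\begin{proposition}\label{step}
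Suppose given a partial solution on $Q=[x_1,x_2]\times[y_1,y_2]$, and numbers $\delta>0$ and $\bar x<x^*$. Then there is a partial solution on a rectangle $Q'=[x_1,x_3]\times[y_1',y_2']$, with
\[
x_3>\max(x_2,\bar x),\qquad 0\le y_1'-y_1\le\delta,\qquad 0\le y_2-y_2'\le\delta,
\]
which agrees with the given one on $Q\cap Q'$. If $D$ has no null half-strip, then $\int_{x_2}^{x_3}A\,\dd x$ can also be made as large as we wish.
\end{proposition}

\begin{proof}
Choose $x_0<x_2$ as in Lemma \ref{sections}, and so close to $x_2$ that $\phi_y\ge m>0$ on $\overline D\cap Q\cap\{x\ge x_0\}$. Choose $x_3\in(\max(x_2,\bar x),x^*)$, different from $c$ and $c'$. We will apply Lemma \ref{sweep} with the given $B$ and with $\phi_0=\phi(x_0,\cdot)$. The upper data $(q,F)$ and the height $y_2'$ are chosen as follows.

\emph{Case (a): $c<x_0$.} Put $q=t$, $F=\pi$ and $y_2'=y_2$.

\emph{Case (b): $c>x_3$.} Put $q=y_2$ and $y_2'=y_2$. On $[x_0,x_2]$, the function $\phi(x,y_2)$ is less than $\pi$ and has positive derivative, by (P1) and (P3). Let $F$ be a smooth extension of it to $[x_0,x_3]$ with the same two properties.

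\emph{Case (c): $x_2<c<x_3$.} Here we round off the corner at $(c,y_2)$. Fix a smooth extension $F_0$ of $\phi(\cdot,y_2)$ to $[x_0,c]$ with $F_0'>0$ and $F_0(c)=\pi$. For small $\varepsilon>0$, choose a smooth non-increasing $q$ and a smooth non-decreasing $F$ such that
\[
(q,F)=(y_2,F_0)\ \text{ for } x\le c-\varepsilon,\qquad (q,F)=(t,\pi)\ \text{ for } x\ge c+\varepsilon,
\]
and
\[
F'\ge\kappa \ \text{ on } [x_0,c],\qquad q'\le-\kappa\ \text{ on } [c,x_3],\qquad |F'|+|q'|\le C,
\]
with $\kappa,C>0$ independent of $\varepsilon$. This is possible because the required rise of $F$ and fall of $q$ across $[c-\varepsilon,c+\varepsilon]$ are $F_0'(c)\varepsilon+o(\varepsilon)$ and $|t'(c)|\varepsilon+o(\varepsilon)$. Put $y_2'=t(c+\varepsilon)$, so that $y_2-y_2'=O(\varepsilon)$.

Choose the lower data $(p,G)$ and the height $y_1'$ in the same way, using $b$ and $c'$, with $G$ decreasing towards the boundary value $0$. For small $\varepsilon$, the hypotheses of Lemma \ref{sweep} hold, and $w=\hat t(x_3)-\hat b(x_3)$. Over $[x_0,x_2]$ the data are those of the given solution. By uniqueness, the new solution coincides with it there, so the two fit together smoothly on $[x_1,x_3]\times[y_1,y_2]$.

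Restrict this solution to $Q'$. For small $\varepsilon$, the rectangle $Q'$ is adapted. Conditions (P1) and (P2), and (P3) on the left, top and bottom sides, hold over $[x_1,x_2]$ by the remark on shrinking. It remains to check the conditions over $[x_2,x_3]$.

The section of $\overline D\cap Q'$ over such an $x$ lies in $[p(x),q(x)]$, where $\phi_y\ge m$. This gives (P3) on the right side. The points of $\partial D\cap Q'$ lie on the two curves, at places where $(q,F)=(t,\pi)$ or $(p,G)=(b,0)$, which gives (P2). Strictly between the curves we have $G<\phi<F$. A point of $D\cap Q'$ can lie on the upper curve only in case (b), where $F<\pi$, and the same applies to the lower curve. This gives (P1).

Now consider the top side. In case (a), it does not meet $\overline D$ over $[x_2,x_3]$. In case (b), we have $\phi_x=F'>0$ on it. In case (c), it meets $\overline D$ only for $x\le c+\varepsilon$, where $0\le q(x)-y_2'=O(\varepsilon)$. By Lemma \ref{sweep}(2) and (3), the latter being uniform in $\varepsilon$,
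\[
\phi_x(x,y_2')=\phi_x(x,q(x))-A(x)\int_{y_2'}^{q(x)}B\sin\phi\,\dd y\ \ge\ \kappa\min(1,m)-O(\varepsilon).
\]
This is positive for small $\varepsilon$. The bottom side is treated in the same way, and (P3) follows.

Finally, if $D$ has no null half-strip, then $w\to0$ as $x_3\to x^*$, by Lemma \ref{sections}. The other quantities in the bound of Lemma \ref{sweep}(4) do not depend on $x_3$. This proves the last assertion.
\end{proof}

\subsection{Solution of the Dirichlet problem}

\begin{theorem}\label{mainthm1}
Let $D$ be a non-characteristic domain. Then there is a smooth pseudospherical wave front $f:R(D)\to\real^3$, with asymptotic coordinates $(x,y)$, such that:
\begin{enumerate}
\item $D$ is a regular component of $f$;
\item every point of $\partial D$ is a cuspidal edge.
\end{enumerate}
If $D$ contains no null half-strip, then $f$ can be chosen weakly complete.
\end{theorem}

\begin{proof}
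After reparametrizing $x$ and $y$ separately, we may assume that $X$ and $Y$ are bounded.

Fix $(\xi,\eta)\in D$. Solve the Goursat problem for \eqref{sg} with $A=B=1$ and with $\phi=\pi/2$ on the two null lines through $(\xi,\eta)$. On a small square $Q_0\subset D$ centred at this point, of half-side $s$, we have $0<\phi<\pi$, and hence $\phi_{xy}>0$. Since $\phi_y=0$ on $x=\xi$ and $\phi_x=0$ on $y=\eta$, condition (P3) holds. This is a partial solution.

Choose $\delta_k>0$ with $\sum\delta_k<\min(s,1)$. Apply Proposition \ref{step} to the four sides in cyclic order, obtaining partial solutions on rectangles $Q_1,Q_2,\dots$. At step $k$ we require the following.
\begin{itemize}
\item[(i)] The side being moved comes within $\delta_k$ of its reach.
\item[(ii)] Each adjacent side retreats by at most $\delta_k$, and the integral of $A$ or $B$ over the interval given up is at most $\delta_k$.
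\item[(iii)] If $D$ has no null half-strip, the integral of $A$ or $B$ over the interval gained is at least $k$.
\end{itemize}
The position of each side is bounded and its retreats are summable, so it converges. Let $Q_\infty$ be the open limit rectangle. It contains $(\xi,\eta)$. Every compact subset of $Q_\infty$ lies in $Q_k$ for all large $k$, and from then on the solution there does not change. We thus obtain a smooth solution of \eqref{sg} on $Q_\infty$, satisfying (P1) and (P2).

We claim that $Q_\infty=R(D)$. If not, then $D\not\subset Q_\infty$. As $D$ is connected and open, it meets the relative interior of a side of $Q_\infty$, say the right side $x=x_\infty$. Then $(x_\infty+\varepsilon,y)\in D$ for some $\varepsilon>0$ and some $y$ in the open vertical range of $Q_\infty$. The reach of the right side of $Q_k$ therefore exceeds $x_\infty+\varepsilon$ for all large $k$. This contradicts (i), since the right sides converge to $x_\infty$.

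Let $f$ be the front on $R(D)$ determined by $(A,B,\phi)$. The connected open set $D$ is regular by (P1), and $\partial D$ is singular by (P2). So $D$ is a regular component. By (P2) and Lemma \ref{cusplemma}, every point of $\partial D$ is a cuspidal edge.

Suppose that $D$ has no null half-strip. If the right side is moved at step $k$, then by (ii) and (iii) the part of the new interval that is never given up carries an integral of $A$ of at least $k-1$. Hence $\int_\xi^{\sup X}A\,\dd x=\infty$. The other three ends are the same, so $f$ is weakly complete.
\end{proof}

\begin{theorem}\label{mainthm2}
Let $D$ be an oval. There are diffeomorphisms $u:X\to\real$ and $v:Y\to\real$, and a smooth solution of $\phi_{uv}=\sin\phi$ on $\real^2$, such that $(u,v)$ maps $D$ onto a component of $\{0<\phi<\pi\}$. The corresponding pseudospherical surface is conformal to $D$ and is bounded by four cuspidal edges. It is not a proper open subset of any connected pseudospherical surface.
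\end{theorem}

\begin{proof}
Apply Theorem \ref{mainthm1}, with $u=\int A\,\dd x$ and $v=\int B\,\dd y$. Only the last assertion needs proof. Suppose that $f|_D$ extends to a larger connected surface $M$. Then some curve in $D$, of finite length for $|\dd f|^2+|\dd N|^2$, converges to a point of $M\setminus D$. By weak completeness it also converges in $R(D)$, necessarily to a point of $\partial D$. So the angle between the asymptotic directions tends to $0$ or $\pi$ along the curve. This is impossible at a point of $M$.
\end{proof}

\section{Obstructions and examples}\label{obstructions}

\subsection{Obstructions}
All fronts below are defined on grid boxes, and we normalize $0<\phi<\pi$ on the component considered. By Lemma \ref{intervals}, a conformal diffeomorphism from a non-characteristic domain onto a plane domain has the form $(U(x),V(y))$, after possibly interchanging the coordinates.

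The first obstruction is a form of Holmgren's argument \cite{holmgren}.

\begin{proposition}\label{strip}
A non-characteristic domain containing a full null strip is not conformal to a regular component of a weakly complete pseudospherical front.
\end{proposition}

\begin{proof}
Otherwise some regular component $\Omega$ contains, say, $X_\Omega\times J$, where $X_\Omega$ is its projection to the $x$-axis. On this strip $\phi_y$ is strictly increasing in $x$, so it is non-zero somewhere. Using $(x,y)\mapsto(-x,-y)$ if necessary, we find $x_0$ and an interval $J'\subset J$ with $\phi_y\ge m>0$ on $[x_0,\sup X_\Omega)\times J'$.

If $\sup X_\Omega$ is an interior value of $x$ for the front, then $\phi$ is strictly increasing on the singular segment $\{\sup X_\Omega\}\times J'$, which is absurd. Otherwise $\int_{x_0}^{\sup X_\Omega}A\,\dd x=\infty$. On the middle half of $J'$, the function $\sin\phi$ has a positive lower bound independent of $x\ge x_0$. Then \eqref{sg} gives $\phi_y\to\infty$ uniformly there, contradicting $0<\phi<\pi$.
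\end{proof}

Next, the non-characteristic hypothesis cannot be replaced by smoothness of the boundary.

\begin{proposition}\label{comb}
Let $D$ be a smooth Jordan domain that contains $[0,3]\times[0,1]$ except for the eight points with integer coordinates. Then $D$ is not conformal to a regular component of any pseudospherical front on a grid box.
\end{proposition}

Such a domain is obtained by drawing a curve around the rectangle that touches it at just these points.

\begin{proof}
On the open rectangle, a conformal diffeomorphism onto a regular component would have the form $(U(x),V(y))$, up to interchanging coordinates. Each side contains points of $D$, so $U$ and $V$ extend continuously to $[0,3]$ and $[0,1]$, with values in the intervals of the grid box. The eight points go to boundary points of the component, where $\phi\in\{0,\pi\}$. By \eqref{haz}, the image of each of the three unit squares has area at least $\pi$. By the same formula, their union has area at most $2\pi$.
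\end{proof}

The surfaces of Theorem \ref{mainthm2} are unbounded in the $(u,v)$-plane. For some ovals, including the disc, this is unavoidable.

\begin{proposition}
If an oval has an inscribed rectangle with null sides, then no regular component conformal to it is relatively compact in the grid box of the front.
\end{proposition}

\begin{proof}
The four arcs of $\partial D$ map to singular curves, and $\phi$ is constant on each. The rectangle has one vertex on each arc, and its image has positive area. By \eqref{haz}, two adjacent arcs therefore carry different values of $\phi$. If the component were relatively compact, then $U$ and $V$ would extend continuously to the closures of $X$ and $Y$. The images of these two arcs would then have a common endpoint in the grid box, contradicting the continuity of $\phi$.
\end{proof}

\subsection{Examples}

\begin{example}
The disc: for the symmetric Amsler surface \cite{amsler}, $\phi$ is a function of $uv$ equal to $\pi/2$ on the axes. The regular component through the origin is $\{|uv|<z_0\}$ for some $z_0>0$. The substitution
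\[
u=\frac{\sqrt{z_0}\,x}{\sqrt{1-x^2}},\qquad v=\frac{\sqrt{z_0}\,y}{\sqrt{1-y^2}}
\]
maps the disc $x^2+y^2<1$ onto it. This is the model for Theorem \ref{mainthm2}.
\end{example}

\begin{example}
Ellipses: following a vertical chord and then a horizontal chord defines John's map on the boundary circle of an oval \cite{john}. Its rotation number, up to sign, is a conformal invariant. On the surface, the map describes asymptotic lines reflected at the cuspidal edges. For the ellipse $(\cos s,\cos(s-\alpha))$, with $0<\alpha<\pi$, it is $s\mapsto s+2\alpha$. Theorem \ref{mainthm2} therefore gives a continuum of conformally distinct inextendible surfaces, with the disc at $\alpha=\pi/2$. When $\alpha/\pi$ is irrational, every infinitely reflected asymptotic line is dense in the surface. The theorem applies equally to ovals whose map is not conjugate to a rotation.
\end{example}

\begin{example}\label{horn}
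The half-plane: the pseudosphere has $\phi=4\arctan e^{-(u+v)}$, and $\{u+v>0\}$ is a regular component. It contains null half-strips but no full strip. So the condition for weak completeness in Theorem \ref{mainthm1} is sufficient but not necessary, and Proposition \ref{strip} does not extend to half-strips.
\end{example}

\end{document}
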